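\documentclass{amsart}
\usepackage{times,amsfonts,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\bG{\mathbf{G}}
\newcommand\bU{\mathbf{U}}
\newcommand\bT{\mathbf{T}}
\newcommand\bN{\mathbf{N}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fe{\mathfrak{e}}
\newcommand\fp{\mathfrak{p}}
\newcommand\Wh{W_{\rm h}}
\newcommand\We{W_{\rm e}}
\newcommand\Wp{W_{\rm p}}
\newcommand\cH{\mathcal{H}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Almost invariance on solvable groups of finite rank]{Almost invariance at the diffusive scale for random walks on solvable groups of finite rank}
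\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every symmetric, finitely supported, non-degenerate, aperiodic random walk on a finitely generated solvable group of finite Pr\"ufer rank, in particular on a polycyclic group, satisfies
$\|g\mu^{*n}-\mu^{*n}\|_1\le C(|g|/\sqrt n)^\alpha$ for each $\alpha<1$. For an infinite group, the scale $\sqrt n$ is optimal and no exponent $\alpha>1$ is possible. Thus the radius of individual almost invariance is $\sqrt n$, which answers the individual form of a question of Erschler. We deduce that harmonic functions on balls of these groups satisfy scale-invariant H\"older estimates of every order less than one, although the groups typically have exponential growth.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the position of a random walk at time $n$ is multiplied by a group element $g$. How long can $g$ be before the distribution changes noticeably?

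In this paper $G$ is a finitely generated group, $|g|$ is a word length and $B(r)$ is the ball of radius $r$. A random walk $(G,\mu)$ is always given by a symmetric, finitely supported, non-degenerate and aperiodic probability measure, and $X_n$ is its position at time $n$. We write convolution as multiplication, identify $g$ with the point mass at $g$, and denote the $\ell^1$ norm by $\|\cdot\|$. Thus $\mu^n$ is the law of $X_n$, and $\|g\mu^n-\mu^n\|=\|\mu^ng^{-1}-\mu^n\|$ by symmetry.

\begin{definition}[Erschler \cite{E}]
The distributions of $(G,\mu)$ are {\it individually almost invariant} on the scale $r(n)$ if $\mu^n(X_ng_n)/\mu^n(X_n)\to1$ in probability whenever $|g_n|\le r(n)$. Equivalently, $\|\mu^ng_n-\mu^n\|\to0$ for all such sequences. The {\it radius of individual almost invariance} is $\sqrt n$ if this holds whenever $r(n)/\sqrt n\to 0$ and fails whenever $r(n)/\sqrt n$ is unbounded.
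\end{definition}

On bounded scales this property is equivalent to triviality of the Poisson boundary \cite{KV}. On infinite virtually nilpotent groups the radius is $\sqrt n$, by the gradient estimate of Hebisch and Saloff-Coste \cite{HS}. Erschler \cite{E} showed that the scale $\sqrt n$ can be reached in exponential growth. Her examples are standard switch-walk-switch walks on lamplighter groups over $\Z$, where there is an exact formula for $\mu^n$. She asked whether almost invariance on this scale holds on groups of finite Pr\"ufer rank, for instance on polycyclic groups.

Recall that a group has {\it finite Pr\"ufer rank} if, for some $d$, each of its finitely generated subgroups can be generated by $d$ elements. Solvable examples include all polycyclic groups, the groups $BS(1,m)$, and all finitely generated solvable subgroups of $GL_d(\Q)$.

\begin{theorem}\label{main}
Let $G$ be a finitely generated solvable group of finite Pr\"ufer rank, and let $(G,\mu)$ be a random walk. For every $\alpha<1$ there exists $C>0$ such that for all $g\in G$ and $n\ge1$
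$$
\|g\mu^n-\mu^n\|\le C\left(\frac{|g|}{\sqrt n}\right)^{\alpha}.
$$
\end{theorem}

\begin{corollary}\label{radius}
Let $G$ be as in Theorem \ref{main} and infinite, and let $0<\alpha<1$.

{\rm 1) [Radius.]} The radius of individual almost invariance of every random walk on $G$ is $\sqrt n$. Moreover, Theorem \ref{main} fails for every exponent larger than $1$.

{\rm 2) [Regularity in time.]} We have $\|\mu^{n+m}-\mu^n\|\le C(m/n)^{\alpha/2}$ and $\|\mu^{n+1}-\mu^n\|\le Cn^{-\alpha}$.

{\rm 3) [Harmonic functions.]} If $f:G\to[-1,1]$ is $\mu$-harmonic at every point of $B(R)$, then $|f(g)-f(e)|\le C(|g|/R)^\alpha$ for all $g$, with $C$ independent of $f$ and $R$.
\end{corollary}

The first claim answers Erschler's question for individual almost invariance. The question is phrased in \cite{E} for a stronger notion, in which one set of typical points has to serve for all $g$ in a ball. We make no claim about that notion. As observed in \cite{E}, the individual version is the one required by Ozawa's criterion \cite{Oz} for Shalom's property $H_{\rm FD}$. The second claim verifies condition (1) of \cite[Corollary 2.5]{EO}. Property $H_{\rm FD}$ itself is known for these groups, by Shalom \cite{Sh} and by Cornulier and Tessera \cite{CT}.

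The third claim is an estimate of De Giorgi--Nash type. The usual proofs of such estimates rely on volume doubling, which fails here unless $G$ is virtually nilpotent. To our knowledge, the best general result for our groups came from entropy. The walk is diffusive by a theorem of Brieussel, Tessera and Zheng \cite{BTZ}, and the inequality of Erschler and Karlsson \cite{EK} then gives almost invariance below the scale $n^{1/4}$; see \cite[Section 2]{E}. For a distinguished Laplacian on Lie groups of type $ax+b$, a sharp $L^1$ gradient estimate is due to Hebisch and Steger \cite{HSt}. See also \cite{Go} for recent work on total variation profiles of random walks.

We argue by induction along a series with abelian factors. The last term of the series is a lattice in a product of real and $p$-adic vector spaces, and this product has directions of three kinds.

Some directions are expanded or contracted by conjugation. There we use entropy to bound second differences of the distribution. The point is that this bound is needed only when an expansion factor sets a new record along the trajectory, and such times are rare.

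Other directions are not expanded, but are exponentially distorted. An example is the center of the Heisenberg group extended by a hyperbolic automorphism. There the induction hypothesis and a commutator estimate give an operator norm small enough to compensate for exponential volume growth. Commutators are combined with the Cauchy--Schwarz inequality in a related way by Diaconis and Hough \cite{DH}, for nilpotent groups.

The remaining directions are polynomially distorted. There the induction hypothesis allows us to transfer a spectral gap from $L^2$ to $L^1$.

Our argument does not reach the endpoint.

\begin{question}
Does Theorem \ref{main} hold with $\alpha=1$?
\end{question}

The paper is organized as follows. In Section \ref{prelim} we reduce the theorem to a class of linear groups and describe their geometry. In Section \ref{proof} we treat the three kinds of directions and prove Theorem \ref{main}. In Section \ref{conseq} we prove Corollary \ref{radius}.

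\section{Preliminaries}\label{prelim}

The letter $C$ and the constants in $O(\cdot)$ may depend on the group and the measure, and may change from line to line. We write $Q\lessapprox r/\sqrt n$ if $Q\le C_\alpha(r/\sqrt n)^\alpha$ for every $0<\alpha<1$. The quantities $Q$ that we consider are bounded, so only large values of $\sqrt n/r$ matter.

For a signed measure $\eta$, the norm $\|\eta\mu^n\|$ is non-increasing in $n$. We may therefore replace $\mu$ by a power, and so assume that its support contains any given finite set. We always assume $\mu(e)>0$. Non-integer times are rounded.

\begin{theorem}[Brieussel, Tessera, Zheng \cite{BTZ}]\label{diffusive}
For a random walk on a finitely generated solvable group of finite Pr\"ufer rank and for every $q\ge1$, we have $\E\max_{t\le n}|X_t|^q\le C_qn^{q/2}$.
\end{theorem}

In particular, the entropy satisfies $H(\mu^n)\le C(1+\E|X_n|)\le C\sqrt n$. We also use the following standard fact.

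\begin{lemma}\label{corrector}
Let $G^0$ be a normal subgroup of finite index in $G$, and let $\chi:G^0\to\R$ be a homomorphism. There is a harmonic function $F$ on $G$ with $F(hg)=\chi(h)+F(g)$ for $h\in G^0$, $g\in G$. The martingale $F(X_t)$ has bounded increments.
\end{lemma}

{\bf Proof.} Take any function with this equivariance. Its Laplacian is a function on the finite group $G/G^0$, and has mean zero because $\mu$ is symmetric. So it is the Laplacian of a function on $G/G^0$, which we subtract. The increments of $F$ take finitely many values. \qed

\begin{lemma}[Extensions]\label{extension}
Let $G$ be as in Theorem \ref{main}, and let $Z$ be a normal subgroup. Suppose that the conclusion of the theorem holds for the projected walk $(\bar G,\bar\mu)$, where $\bar G=G/Z$, and that it holds for $(G,\mu)$ when $g\in Z$. Then it holds for $(G,\mu)$.
\end{lemma}

{\bf Proof.} Fix $0<\alpha<1$. Put $r=|g|\ge1$, and assume $\xi=\sqrt n/r\ge2$. Let $n_{-1}=0$ and $n_j=4^jr^2$ for $0\le j\le J$, where $J$ is maximal with $n_J\le n/2$. Starting from $\eta_{-1}=g-1$, write
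$$
\eta_{j-1}\mu^{n_j-n_{j-1}}=\eta_j+\zeta_j .
$$
Here, on each coset of $Z$, the measure $\eta_j$ is a multiple of the positive or of the negative part of the left side, with a factor in $[0,1]$ chosen so that $\zeta_j$ has total mass zero on this coset. Then
$$
\|\eta_j\|=\|(\bar g-1)\bar\mu^{n_j}\|\le C2^{-j\alpha},\qquad \|\zeta_j\|\le\|\eta_{j-1}\|,\qquad |\zeta_j|\le(g+1)\mu^{n_j}.
$$
The measure $\zeta_j$ is a combination of differences $y-y'$ with $y^{-1}y'\in Z$, with positive weights of sum $\|\zeta_j\|/2$. Put $L=\xi^\epsilon$. By Theorem \ref{diffusive}, the pairs that are not contained in $B(L2^jr)$ have total weight at most $C_qL^{-q}$. For the other pairs, $\|(y-y')\mu^{n-n_j}\|\le C(L2^j/\xi)^\alpha$. Therefore
$$
\|(g-1)\mu^n\|\le\|\eta_J\|+\sum_{j=0}^J\|\zeta_j\mu^{n-n_j}\|\le C_q\log \xi\,\big((L/\xi)^\alpha+L^{-q}\big).
$$
It remains to take $\epsilon$ small and then $q$ large. \qed

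\subsection{Reduction to linear groups}

\begin{lemma}\label{reduction}
It suffices to prove Theorem \ref{main} when $G$ is a Zariski dense subgroup of $\bG(\Q)$, where $\bG=\bU\rtimes\bT$ is a solvable algebraic group over $\Q$ of the following form. The identity component $\bT^0$ is a torus, $\bU$ is unipotent, and its Lie algebra $\fu=\fu_1\oplus\dots\oplus\fu_c$ is the free nilpotent Lie algebra of class $c$ on a $\bT$-module $\fu_1$.
\end{lemma}

{\bf Proof.} Given a surjection onto $G$, lift each element of the support of $\mu$, lifting $e$ to $e$, and symmetrize. This gives a random walk on the group generated by the lifts, and it projects to $\mu$. The estimate for this walk implies the estimate for $\mu$.

A finitely generated solvable group of finite rank is minimax \cite{LR}. By Kropholler and Lorensen \cite{KL}, it is a quotient of a virtually torsion-free solvable minimax group. Such a group is linear over $\Q$, by a theorem of Wehrfritz \cite[Section 5.1]{LR}. So we may assume $G\subset GL_d(\Q)$. Its Zariski closure has a Levi decomposition $\bU'\rtimes\bT$ over $\Q$ \cite{Mo}, and $\bT^0$ is a torus by solvability.

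Let $\fu_1$ be a $\bT$-invariant complement to the derived subalgebra in the Lie algebra of $\bU'$, and let $c$ be the class of $\bU'$. We obtain a map $\bU\rtimes\bT\to\bU'\rtimes\bT$ that is surjective on rational points. Lift once more. The Zariski closure of the lifted group meets $\bU$ in a subgroup that maps onto $\bU/[\bU,\bU]$, hence in all of $\bU$. So the lifted group is Zariski dense. Being a finitely generated solvable linear group over $\Q$, it has finite rank. \qed

\smallskip
From now on $G$ is as in Lemma \ref{reduction}. Let $\bU_k$ be the lower central series of $\bU$, and put
$$
G^0=G\cap\bG^0,\qquad N=G\cap\bU,\qquad Z=G\cap\bU_c,\qquad \bar G=G/Z.
$$
The Zariski closure $\bN$ of $N$ contains $[\bG^0,\bG^0]$. Hence its Lie algebra $\fn$ contains $\fu_2,\dots,\fu_c$, and $\fu_1$ is spanned by $\fn\cap\fu_1$ and the vectors fixed by $\bT^0$.

\subsection{Weights and word length}

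Let $S$ be a finite set of places of $\Q$, containing $\infty$, such that the images of $G$ in fixed faithful representations of the groups $\bG/\bU_k$, $1\le k\le c+1$, are $S$-integral. Products over places are taken over $S$, and carry the maximum norm.

The group $G$ acts through $\bT$ on each layer $\fu_{k,v}=\fu_k\otimes\Q_v=(\bU_k/\bU_{k+1})(\Q_v)$, and the action of $G^0$ is diagonalizable over $\bar\Q_v$. Grouping the eigenvalues by absolute value, we get a decomposition into {\it weight spaces} $\fu_{k,v}^\chi$, indexed by homomorphisms $\chi:G^0\to\R$. They are permuted by $G$, and
\begin{equation}\label{weights}
C^{-1}e^{\chi(h)}\|x\|\le\|hx\|\le Ce^{\chi(h)}\|x\|\qquad(h\in G^0,\ x\in\fu^\chi_{k,v}).
\end{equation}
On $\fu_{k,v}^0$ we choose a $G$-invariant norm, Euclidean or ultrametric. Put
$$
\fe_{k,v}=\sum_{0<i<k}\ \sum_{\chi\ne0}\,[\fu^\chi_{i,v},\fu^{-\chi}_{k-i,v}].
$$
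By the Jacobi identity, the non-zero weight spaces and the spaces $\fe_{k,v}$ together span an ideal $\mathfrak i_v$. Since $\fu$ is free, the subalgebra $\fp_v=\bigoplus_k\fp_{k,v}$ generated by $\fu^0_{1,v}$ is a complement to this ideal. So $\fu^0_{k,v}=\fe_{k,v}\oplus\fp_{k,v}$. Define
$$
\Wh=\prod_v\bigoplus_{\chi\ne0}\fu^\chi_{c,v},\qquad \We=\prod_v\fe_{c,v},\qquad \Wp=\fp_{c,\infty}\cap(\fn\otimes\R),
$$
and $W=\Wh\times\We\times\Wp$. We map $Z\subset\fu_c$ to $W$ diagonally, discarding the components in $\fp_{c,p}$ for the primes $p\in S$.

The following estimates are of the type proved by Guivarc'h \cite{Gu} and Osin \cite{Os}. We give a proof for our setting.

\begin{lemma}\label{geometry}
Let $r\ge1$.

{\rm 1)} The map above embeds $Z$ in $W$ as a cocompact lattice.

{\rm 2)} There is $C_0\ge1$ such that every $z\in Z\cap B(r)$ has norm at most $e^{C_0r}$ in $W$. Its component in $\Wp$ has norm $O(r^c)$.

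{\rm 3)} If $x\in\prod_v\bigoplus_{\chi\ne0}\fu^\chi_{k,v}$ has norm $O(e^r)$, then some $a\in G\cap\bU_k$ with $|a|=O(r)$ has image $x+O(1)$ in $\prod_v\fu_{k,v}$.

{\rm 4)} If $w\in\Wp$ and $\|w\|\le r^c$, then some $z\in Z$ with $|z|=O(r)$ has image $w+O(1)$ in $W$.
\end{lemma}

{\bf Proof.} Put $N_\infty=\bN(\R)$, let $N_p$ be the closure of $N$ in $\bN(\Q_p)$, and put $\hat N=\prod_vN_v$. Every element of $N$ has a positive power with integer entries, so the integral elements of $N$ are Zariski dense in $\bN$. By Mal'cev's theorem they form a cocompact lattice in $N_\infty$, and $N_p$ is open in $\bN(\Q_p)$. Taking powers with exponents close to $1$ at one prime and close to $0$ at the others, we see that $N$ is dense in $\prod_pN_p$. Hence $N$ is a cocompact lattice in $\hat N$. Its image modulo $\bU_k$ is discrete, so $N\cap\bU_k$ is cocompact in $\hat N\cap\bU_k$.

The group $\hat G=\hat NG$, with $\hat N$ as an open subgroup, contains $G$ as a cocompact lattice. We give it the word length of a compact generating set. On $G$ this length is equivalent to $|\cdot|$. An element of length $O(r)$ has matrix entries of size $e^{O(r)}$ at each place, which gives the first bound in 2).

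Put $I_v=\exp\mathfrak i_v$. We claim that $I_v\subset N_v$, and that elements of $I_v$ of size $e^{O(r)}$ have length $O(r)$. Let $x\in\fu^\chi_{k,v}$, with $\chi\neq0$, have size $e^{O(r)}$. By \eqref{weights} there is $h\in G^0$ of length $O(r)$ such that $\exp(h^{-1}x)$ lies in a fixed compact neighborhood of the identity in $N_v$. Its conjugate by $h$ is an element of $I_v\cap N_v\cap\bU_k$ of length $O(r)$, with image $x$ in $\fu_{k,v}$. Bounded products of commutators of such elements do the same for $x\in\fe_{k,v}$. Correcting the layers $k=1,\dots,c$ in turn proves the claim. Together with cocompactness, this gives 3).

Modulo $I_v$, the group $G$ maps to $\exp(\fp_v)\rtimes K_v$, where $K_v$ is a compact group of graded automorphisms. For $v=\infty$, the Campbell--Hausdorff formula gives the second bound in 2). For $v=p$ the image of $G$ is relatively compact, because the dilates of a $K_p$-invariant compact open subgroup exhaust $\exp\fp_p$. So $N_p/I_p$ is compact, and $\hat N\cap\bU_c$ is the product of $W$ and a compact group. This gives 1).

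For 4) it suffices to show that $\exp w$ has length $O(r)$ in $\hat G$. This is clear if $c=1$, so let $c\ge2$. By the claim and the compactness of $N_p/I_p$, it suffices to prove it in the quotient $\hat G/(I_\infty\times\prod_pN_p)$. This quotient is a subgroup of $\exp(\fp_\infty)\rtimes\bT(\Q)$. It contains $\exp(\fp_\infty)\cap N_\infty$. For each $h$ in a finite generating set of $G^0$, it also contains an element $\exp(x_h)h_{\rm s}$, where $h_{\rm s}\in\bT^0$ is the image of $h$ and $x_h\in\fu_{1,\infty}$ is fixed by $\bT^0$. By Zariski density, the vectors $x_h$ span $\fp_{1,\infty}$ modulo $\fn\otimes\R$.

Call $x\in\fp_{1,\infty}$ {\it admissible} if either $x\in\fn\otimes\R$ and $\|x\|\le r$, or $x=jx_h$ for an integer $j$ with $|j|\le r$. The set of admissible vectors is $G^0$-invariant. For each of them, some element $\exp(x)\gamma$, with $\gamma$ in the image of $G^0$ in $\bT^0$, has length $O(r)$. We have
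$$
[\exp x,y]=(\exp(x)\gamma)\,(\gamma^{-1}y\gamma)\,(\exp(x)\gamma)^{-1}y^{-1}.
$$
If $x$ and $x'$ are both of the second kind, then also $[\exp x,\exp x']=[\exp(x)\gamma,\exp(x')\gamma']$. It follows by induction on $2\le k\le c$ that the commutator $[\exp x_1,[\exp x_2,\dots,\exp x_k]]$ has length $O(r)$ for all admissible $x_i$. For $k=c$ this commutator is the exponential of the corresponding bracket. Finally, expanding the coordinates of $w$ in base $\lfloor r\rfloor$ (we may assume $r\ge2$), we see that $w$ is within $O(1)$ of a bounded sum of such brackets. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

We argue by induction on $c$. If $c=0$, then $G$ is virtually abelian, and the estimate holds with $\alpha=1$ by \cite{HS}. Let $c\ge1$. The group $\bar G$ has the form described in Lemma \ref{reduction}, with class $c-1$. So we may assume the theorem for $(\bar G,\bar\mu)$, for multiplication on either side. By Lemma \ref{extension}, it remains to show that
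\begin{equation}\label{goal}
\|(1-z)\mu^n\|\lessapprox|z|/\sqrt n\qquad(z\in Z).
\end{equation}
We will show that $\mu^n$ changes little when it is smoothed along $Z$.

\subsection{Auxiliary facts about smoothing kernels}

A character of a normed $\Q_v$-vector space has the form $\theta=\psi_v\circ\ell$, where $\ell$ is linear, $\psi_\infty(x)=e^{ix}$, and $\psi_p$ is the standard character with kernel $\Z_p$. Put $|\theta|=\|\ell\|$. For $s>0$ let $\phi_s$ be a function whose Fourier transform equals $1$ for $|\theta|\le1/(2s)$ and $0$ for $|\theta|>1/s$. In the real case we take the dilates of one Schwartz function. In the $p$-adic case we let $\hat\phi_s$ be the indicator of $\{|\theta|\le1/s\}$. On a product of spaces we take tensor products. Then
\begin{equation}\label{phi}
\|\phi_s\|_{L^1}\le C,\qquad\|\phi_s(\cdot-w)-\phi_s\|_{L^1}\le C\frac{\|w\|}s,\qquad\int_{\|w\|>Ls}|\phi_s|\le C_qL^{-q}.
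\end{equation}

Let $W_j$, $j\in J$, be the weight spaces that make up $\Wh$. Choose a radius for each of the factors $W_j$, $\We$, $\Wp$, and form the tensor product of the corresponding functions. Restrict it to $Z$ and multiply by the covolume of $Z$. We denote the result by $K(\mathbf s)\in\ell^1(Z)$, where $\mathbf s$ is the vector of radii. We write $K(s,s',s'')$ if the radius is $s$ on all $W_j$, $s'$ on $\We$ and $s''$ on $\Wp$. By Poisson summation, the Fourier transform of $K(\mathbf s)$ at a character of $Z$ is the sum of the transforms of the tensor product over all extensions of this character to $W$.

Fix $s_*\geq1$ such that distinct characters of $W$ with $|\theta|\le1/s_*$ have distinct restrictions to $Z$. All radii below are at least $s_*$. If $f\in L^1(W)$ has spectrum in $\{|\theta|\le1/s_*\}$, then $f=f*\phi_{s_*/2}$, and so
\begin{equation}\label{sampling}
\sum_{z\in Z}|f(z)|\le C\|f\|_{L^1}.
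\end{equation}
In particular $\|K(\mathbf s)\|\le C$. If $\mathbf s'\ge2\mathbf s$ in each coordinate, then $K(\mathbf s)K(\mathbf s')=K(\mathbf s')$. In this case, for every $\nu\in\ell^1(G)$,
\begin{equation}\label{monotone}
\|(1-K(\mathbf s))\nu\|=\|(1-K(\mathbf s))(1-K(\mathbf s'))\nu\|\le C\|(1-K(\mathbf s'))\nu\|.
\end{equation}

\subsection{Directions of non-zero weight}

\begin{proposition}\label{propA}
For every sufficiently large fixed $s_0$ and all $r\ge\log s_0$,
$$
\|(1-K(e^r,s_0,s_0))\mu^n\|\lessapprox r/\sqrt n .
$$
\end{proposition}

{\bf Proof.} Let $\Omega$ be the set of characters of $Z$ that have an extension to $W$ with $|\theta|<\epsilon_0$. The constant $\epsilon_0$ is small in terms of $s_0$, as required in Step 2. The complement of $\Omega$ is compact and does not contain the trivial character. So there are $z_1,\dots,z_d\in Z$ such that the Fourier transform of
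$$
\Delta=\sum_{i=1}^d(1-z_i)(1-z_i^{-1})
$$
does not vanish outside $\Omega$. By Wiener's lemma, there is $A\in\ell^1(Z)$ with $\hat A\hat\Delta=1$ outside $\Omega$. Consequently, for $D,\nu\in\ell^1(Z)$,
\begin{equation}\label{wiener}
\hat D|_\Omega=0\quad\Longrightarrow\quad\|D\nu\|=\|DA\Delta\nu\|\le C\|D\|\,\|\Delta\nu\|.
\end{equation}
We replace $\mu$ by a power whose support contains the $z_i$ and a generating set of $G^0$.

\smallskip
{\it Step 1. Second differences.} For a small $\beta>0$ write
$$
\mu=(1-\beta)\mu'+\frac\beta{2d}\sum_{i=1}^d\sum_{b=1}^2\frac{1+z_i}2
$$
with $\mu'$ a probability measure. Thus each step is either {\it ordinary}, with law $\mu'$, or a {\it coin of type} $(i,b)$, equal to $e$ or $z_i$ with equal probabilities. Let $\omega_t$ record the kind of step $t$ and, if it is ordinary, its value. Let $Y_t$ be the product of the ordinary steps up to time $t$. Then $Y_t$ and $X_t$ agree modulo $Z$. Given $\omega=(\omega_t)$, the law of $X_n$ is $\nu_nY_n$, where
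$$
\nu_n=\prod_{\text{coins }t\le n}\frac{1+Y_tz_{i(t)}Y_t^{-1}}2\in\ell^1(Z).
$$
Let $\nu_n^{i,b}$ be the part of this commutative product coming from coins of type $(i,b)$. Put $h_n=\E H(\nu_n^{i,b})$. Then $h_n\le\E H(\nu_n)\le H(\mu^n)\le C\sqrt n$.

Condition on $\omega_1$. If it is a coin of type $(i,b)$, then $\nu_{n+1}^{i,b}$ is $(1+z_i)/2$ times an independent copy of $\nu_n^{i,b}$. Otherwise it is a conjugate of such a copy. Pinsker's inequality gives
$$
h_{n+1}-h_n=\frac\beta{2d}\,\E\Big[H\Big(\frac{1+z_i}2\nu_n^{i,b}\Big)-H(\nu_n^{i,b})\Big]\ge C^{-1}\,\E\|(1-z_i)\nu_n^{i,b}\|^2 .
$$
The last expectation is non-increasing in $n$. Summing over $n$, we see that it is at most $C/\sqrt n$. Since $Z$ is abelian, we can apply the two differences in each term of $\Delta$ to different factors of $\nu_n$:
$$
\E\|\Delta\nu_n\|\le\sum_i\E\Big[\|(1-z_i)\nu_n^{i,1}\|\,\|(1-z_i^{-1})\nu_n^{i,2}\|\Big]\le\frac C{\sqrt n}.
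$$
Applying this to the steps after time $t$, we get
\begin{equation}\label{second}
\E\big[\,\|Y_t\Delta Y_t^{-1}\nu_n\|\ \big|\ \omega_1,\dots,\omega_t\big]\le C/\sqrt n\qquad(0\le t\le n/2).
\end{equation}

{\it Step 2. Kernels that follow the trajectory.} Let $\lambda_j(g)$ be the norm of the map $g:g^{-1}W_j\to W_j$. By \eqref{weights}, this map multiplies the norm of every vector by $\lambda_j(g)$, up to a bounded factor. Also $\lambda_j(Y_t)/\lambda_j(Y_{t-1})$ is bounded above and below. Let $K^{(t)}$ be the kernel with radius $2s_0$ on $\We$ and $\Wp$, and with radius $s_j(t)$ on $W_j$, where
$$
s_j(t)=2s_0\min\big\{2^k:\ k\geq0,\ 2^k\ge\lambda_j(Y_u)\text{ for all }u\le t\big\}.
$$
We claim that the Fourier transform of $Y_t^{-1}(K^{(t)}-K^{(t-1)})Y_t$ vanishes on $\Omega$.

Indeed, let $\theta$ be a character of $W$ with $|\theta\circ Y_t|<\epsilon_0$. Suppose that $\theta'$ has the same restriction to $Z$ and lies in the spectrum of one of the two tensor products. Since $s_j(t)\ge s_j(t-1)\ge s_0\lambda_j(Y_t)/C$, we have $|\theta'\circ Y_t|\le C/s_0\le1/s_*$. As $Y_t$ preserves $Z$, this forces $\theta'=\theta$. Now let $j$ be an index with $s_j(t)\ne s_j(t-1)$. Then $s_j(t)\le4s_0\lambda_j(Y_t)$. If $\epsilon_0$ is small enough, the restriction of $\theta$ to $W_j$ has norm at most $1/(2s_j(t))$. So the $j$-th factor of the transform equals $1$ for both kernels. The other factors coincide, and the claim follows.

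In the same way, the transform of $1-K^{(0)}$ vanishes on $\Omega$.

\smallskip
{\it Step 3. Counting records.} Let $\tau$ be the first time at which $s_j(t)\ge2e^r$ for all $j$. If $W_j$ has weight $\chi\ne0$, then $\log\lambda_j$ differs by a bounded function from the function $F$ of Lemma \ref{corrector}. The increments of the martingale $F(X_t)$ are bounded. Their conditional variance is bounded below, because the support of $\mu$ contains generators of $G^0$. The standard estimate for such martingales (see \cite[Chapter 17]{LP}) gives
\begin{equation}\label{tail}
\PP(\tau>m)\le Cr/\sqrt m.
\end{equation}
Put $\tau'=\min(\tau,\lfloor n/2\rfloor)$. The number of times $t\le\tau'$ with $K^{(t)}\ne K^{(t-1)}$ is at most $C(1+\max_{t\le\tau'}|X_t|)$. Split the range of $\tau'$ at the points $4^kr^2$. By H\"older's inequality, Theorem \ref{diffusive} and \eqref{tail},
$$
\E\max_{t\le\tau'}|X_t|\le C_q\sum_{k\ge0:\ 4^kr^2\le4n}2^kr\,2^{-k(1-1/q)}\le C_q\,r(\sqrt n/r)^{1/q}.
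$$
Write $1-K^{(\tau')}$ as a telescoping sum. The event that its $t$-th term is present and non-zero depends only on $\omega_1,\dots,\omega_t$. So Step 2, \eqref{wiener} and \eqref{second} yield
$$
\E\|(1-K^{(\tau')})\nu_n\|\le\frac C{\sqrt n}\Big(1+\E\max_{t\le\tau'}|X_t|\Big)\lessapprox\frac r{\sqrt n}.
$$
When $\tau\le n/2$, we use \eqref{monotone} to replace $K^{(\tau')}$ by $K(e^r,s_0,s_0)$. The remaining event has probability $O(r/\sqrt n)$. Since $\mu^n=\E[\nu_nY_n]$, the proposition follows. \qed

\subsection{Exponentially distorted directions of weight zero}

Let $W'$ be either $\We\times\Wp$ or $\Wp$. The group $G$ acts on $W'$ by isometries. Push out the extension $Z\to G\to\bar G$ along the map $Z\to W'$. We obtain a locally compact group $G'$ with an open normal subgroup $W'$, such that $G'/W'=\bar G$, and a homomorphism $G\to G'$.

Choose a section $\sigma:\bar G\to G$ with $|\sigma(\bar g)|=|\bar g|$. Write $g=z(g)\sigma(\bar g)$, so that $|z(g)|\le2|g|$. Using the coordinates $w\sigma(\bar g)$, we view a function on $G'$ as a family of functions on $W'$, one for each {\it fiber} $\bar g\in\bar G$. The right translations $f\mapsto fg$ are isometries of $L^1(G')$ and $L^2(G')$. If $f$ is supported on $W'$, then $fg$ is the function $f(\cdot-z(g))$ placed on the fiber $\bar g$.

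Let $\Sigma$ be a symmetric $G$-invariant Borel set of characters of $W'$. Denote by $\cH_\Sigma\subset L^2(G')$ the space of functions whose spectrum on every fiber lies in $\Sigma$. This space is invariant under left and right translations and under multiplication by bounded functions on $\bar G$. The right action of $W'$ on it has spectrum in $\Sigma$.

In this subsection $W'=\We\times\Wp$. We assume $\We\neq0$, and so $c\ge2$.

\begin{proposition}\label{propB}
There is $\rho_0$ with the following property. For fixed $s\ge1$ and all $\rho\ge\rho_0$, the function $f=(\phi_{e^\rho}-\phi_{e^{3\rho/2}})\otimes\phi_s$ on $\We\times\Wp$ satisfies
$$
\|f\mu^n\|_{L^1(G')}\le C_q(\rho^2/n)^q\qquad\text{for every }q\geq1.
$$
\end{proposition}

{\bf Proof.} We have $f\in\cH_\Sigma$, where $\Sigma$ consists of the characters $\theta=(\theta_{\rm e},\theta_{\rm p})$ with
$$
\tfrac12e^{-3\rho/2}\le|\theta_{\rm e}|\le e^{-\rho},\qquad|\theta_{\rm p}|\le1.
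$$
We extend these characters to $\prod_v\fu_{c,v}$, trivially on the non-zero weight spaces and on the spaces $\fp_{c,p}$. For $0<i<c$, let $\Sigma_i$ be the set of $\theta\in\Sigma$ whose restriction to $\sum_{\chi\ne0}[\fu^\chi_{i,v},\fu^{-\chi}_{c-i,v}]$ has norm at least $e^{-3\rho/2}/C$ for some $v$. These sets are $G$-invariant. For a suitable $C$ they cover $\Sigma$.

\smallskip
{\it Step 1. A matrix of commutators.} Fix $i$. For each $v$ and each $\chi\ne0$ choose a basis of $\fu^\chi_{i,v}$. Put $\Lambda_\infty=\{0,1,\dots,\lfloor e^\rho\rfloor-1\}$ and $\Lambda_p=\{0,1,\dots,l_p-1\}/l_p$, where $l_p$ is the largest power of $p$ not exceeding $e^\rho$. Let $\mathcal X\subset\prod_v\fu_{i,v}$ be the set of combinations of all these basis vectors, with coefficients in $\Lambda_v$ at the place $v$. Define $\mathcal Y$ in the same way for the layer $c-i$.

By 3) of Lemma \ref{geometry}, there are elements $a_x\in G\cap\bU_i$ and $b_y\in G\cap\bU_{c-i}$, indexed by $x\in\mathcal X$ and $y\in\mathcal Y$, of length $O(\rho)$. Their images are $x+\epsilon_x$ and $y+\epsilon_y'$, with $\epsilon_x$ and $\epsilon'_y$ bounded. Their commutators lie in $Z$. We claim that for $\theta\in\Sigma_i$ the matrix $\Phi_{xy}=\theta([a_x,b_y])$ has operator norm
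\begin{equation}\label{matrix}
\|\Phi\|_{\rm op}\le Ce^{-\rho/4}\sqrt{|\mathcal X||\mathcal Y|}.
\end{equation}
We have
$$
\Phi_{xy}=\theta([x,y])\cdot\theta\big([x,\epsilon_y']+[\epsilon_x,y]+[\epsilon_x,\epsilon_y']\big).
$$
The weight zero components of $[x,\epsilon'_y]$ and $[\epsilon_x,y]$ lie in $\We$ and have norm $O(e^\rho)$, while $|\theta_{\rm e}|\le e^{-\rho}$. So the second factor is a product over $v$ of terms $\psi_v(\langle u_x,u_y'\rangle)$, with vectors $u_x,u_y'$ of bounded dimension and bounded norm. Entrywise multiplication by such a term increases the operator norm by at most a bounded factor. For $v=\infty$ this follows from the exponential series. For $v=p$ the term is constant on the blocks of bounded partitions of the rows and columns. It therefore suffices to prove \eqref{matrix} for the matrix $\theta([x,y])$.

Since $\theta\in\Sigma_i$, there are two basis vectors at one place $v$ on whose bracket the linear form of $\theta$ takes a value $\gamma$ with $e^{-3\rho/2}/C\le|\gamma|_v\le Ce^{-\rho}$. Fix all other coordinates of $x$ and $y$. Up to unimodular factors in rows and columns, the resulting block is $(\psi_v(\gamma\lambda\lambda'))_{\lambda,\lambda'\in\Lambda_v}$. Its size is comparable to $e^\rho$, and its norm is $O(e^{3\rho/4})$, as we now check.

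If $v=\infty$, cut the rows into boundedly many groups, in each of which the points $\gamma\lambda$ are $|\gamma|$-separated modulo $2\pi$. The large sieve inequality bounds the square of the norm by $C(e^\rho+|\gamma|^{-1})$. If $v=p$, the entries are $e^{2\pi i\,ukk'/Q}$ for $0\le k,k'<l_p$, where $u$ is prime to $p$ and $Q=|\gamma|_pl_p^2$ lies between $e^{\rho/2}/C$ and $Ce^\rho$. The norm is then at most $\lceil l_p/Q\rceil\sqrt Q$. Both bounds are as required, and combining the blocks gives \eqref{matrix}.

\smallskip
{\it Step 2. An operator norm.} Consider measures on $N$ of the form
$$
T=\frac1{|\mathcal X|}\sum_xa_x\kappa_x,\qquad T'=\frac1{|\mathcal Y|}\sum_y\kappa_y'b_y,
$$
where $\kappa_x$ and $\kappa_y'$ are arbitrary sub-probability measures on $Z$. The right action of $N$ commutes with that of $W'$. So $\cH_{\Sigma_i}$ is a direct integral of unitary representations $\pi$ of $N$, in each of which $Z$ acts by a character $\theta\in\Sigma_i$. In such a representation $\kappa_x$ and $\kappa_y'$ act as scalars of modulus at most $1$. Let $d_x$ be the scalar for $\kappa_x$. Commuting $b_y$ past $a_x$, we find for a unit vector $u$ that
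$$
\|\pi(T)\pi(T')u\|\le\frac1{|\mathcal X||\mathcal Y|}\sum_y\Big\|\sum_x\Phi_{xy}^{\pm1}d_x\pi(a_x)u\Big\|\le\frac{\|\Phi\|_{\rm op}}{\sqrt{|\mathcal X||\mathcal Y|}} .
$$
The sign depends on the convention for commutators, and the second inequality is Cauchy--Schwarz. The same bound holds for the product in the other order. Hence $TT'$ has norm at most $Ce^{-\rho/4}$ on $\cH_{\Sigma_i}$.

\smallskip
{\it Step 3. Use of the induction hypothesis.} Let $U$ be the average of the point masses $a_x$. Put $m=M\rho^2$, where $M$ is a large constant. By the induction hypothesis, $\|\bar\mu^m\bar U-\bar\mu^m\|\le1/(32c)$. So there is a measure $0\le\nu_i\le\mu^m$, of mass at least $1-1/(32c)$, whose projection satisfies $\bar\nu_i\le\bar\mu^m\bar U$.

On each fiber $\bar h$, the measure $\nu_i$ is $(\bar\mu^m\bar U)(\bar h)$ times a sub-probability measure. If $\bar h=\bar g\bar a_x$, this sub-probability measure can be written as $\sigma(\bar g)a_x\kappa_{\bar g,x}$. Hence $\nu_i$ is an average of measures $gT$, with $g\in G$ and $T$ as in Step 2. Using the $b_y$ and multiplication on the left, we obtain in the same way a measure $\nu_i'\le\mu^m$, with the same bound on the mass, which is an average of measures $T'g'$. Thus $\nu_i\nu_i'$ has norm at most $Ce^{-\rho/4}$ on $\cH_{\Sigma_i}$.

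Put $m'=2(c-1)m$ and $\nu'=\prod_i\nu_i\nu_i'$. Then $\mu^{m'}=\nu'+\nu''$, where $\nu''\ge0$ and $\|\nu''\|\le1/16$. The space $\cH_\Sigma$ is an orthogonal sum of invariant subspaces, each contained in some $\cH_{\Sigma_i}$. So $\nu'$ has norm at most $e^{-\rho/5}$ on $\cH_\Sigma$, if $\rho_0$ is large.

\smallskip
{\it Step 4. From $L^2$ to $L^1$.} Expand $\mu^{km'}=(\nu'+\nu'')^k=\Theta'+\Theta''$, where $\Theta'$ collects the terms with at least $k/2$ factors $\nu'$. Then
$$
\|\Theta''\|\le2^k16^{-k/2}=2^{-k},\qquad\|f\Theta'\|_{L^2}\le2^ke^{-k\rho/10}\|f\|_{L^2}\le Ce^{-k\rho/20}.
$$
Put $R=k^{3/4}\rho$ and $D=\{w\sigma(\bar g):|\bar g|\le R,\ \|w\|\le e^{3C_0R}\}$. This set has measure at most $e^{CR}$. By Cauchy--Schwarz, the integral of $|f\Theta'|$ over $D$ is at most $Ce^{Ck^{3/4}\rho-k\rho/20}$, which is at most $2^{-k}$ for large $k$.

Outside $D$ we use $\Theta'\le\mu^{km'}$. We have $\PP(|X_{km'}|>R)\le C_qk^{-q}$ by Theorem \ref{diffusive}. For $g\in B(R)$ we have $\|z(g)\|\le e^{2C_0R}$, so by \eqref{phi} the integral of $|fg|$ outside $D$ is at most $C_qk^{-q}$. Altogether $\|f\mu^{km'}\|_{L^1}\le C_qk^{-q}$. It remains to take $k=\lfloor n/m'\rfloor$. \qed

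\subsection{Polynomially distorted directions}

In this subsection $W'=\Wp\ne0$.

\begin{proposition}\label{propP}
For all sufficiently large $s=\rho^c$, the function $f=\phi_s-\phi_{2s}$ on $\Wp$ satisfies
$$
\|f\mu^n\|_{L^1(G')}\le C_q(\rho^2/n)^q\qquad\text{for every }q\geq1.
$$
\end{proposition}

{\bf Proof.} We have $f\in\cH_\Sigma$ with $\Sigma=\{1/(4s)\le|\theta|\le1/s\}$. Let $e_1,\dots,e_d$ be an orthonormal basis of $\Wp$. By 4) of Lemma \ref{geometry}, there are $z_i\in Z$ of length $O(\rho)$ with image $se_i+O(1)$. For large $s$ we have $\sum_i|1-\theta(z_i)|^2\ge1/C$ on $\Sigma$. Hence every $u\in\cH_\Sigma$ satisfies
$$
\|u\|_{L^2}^2\le C\sum_i\|uz_i-u\|_{L^2}^2\le C\rho^2\sum_g\mu(g)\|ug-u\|_{L^2}^2\le C\rho^2\big(\|u\|_{L^2}^2-\|u\mu\|_{L^2}^2\big).
$$
The last inequality uses $\mu(e)>0$. So for some $m_0=O(\rho^2)$, the operator $\mu^{m_0}$ has norm at most $1/4$ on $\cH_\Sigma$.

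Let $\|u\|_{1,2}$ be the sum over the fibers of the $L^2$ norms of $u$. This norm is invariant under left and right translations. We claim that there is $m=O(\rho^2)$ such that
\begin{equation}\label{mixed}
\|u\mu^m\|_{1,2}\le\tfrac12\|u\|_{1,2}\qquad(u\in\cH_\Sigma).
\end{equation}
By the triangle inequality and a left translation, we may assume that $u$ is supported on $W'$ and that $\|u\|_{L^2}=1$. Put $m_1=Mm_0$ and $\varphi=\sqrt{\bar\mu^{m_1}}$, a unit vector in $\ell^2(\bar G)$. The $L^2$ norm of $u\mu^{m_1}$ on the fiber $\bar g$ is at most $\varphi(\bar g)^2$. So $u\mu^{m_1}$ is a pointwise product $\varphi\cdot u'$, with $u'\in\cH_\Sigma$ and $\|u'\|_{L^2}\le1$. For $g\in G$,
$$
(\varphi\cdot u')g=\varphi\cdot(u'g)+(\varphi\bar g-\varphi)\cdot(u'g).
$$
Average over $g$ with law $\mu^{m_0}$, and apply the Cauchy--Schwarz inequality over the fibers:
$$
\|u\mu^{m_1+m_0}\|_{1,2}\le\|u'\mu^{m_0}\|_{L^2}+\E\|\varphi\bar X_{m_0}-\varphi\|_2\le\tfrac14+\big(\E\|\bar\mu^{m_1}\bar X_{m_0}-\bar\mu^{m_1}\|\big)^{1/2}.
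$$
By the induction hypothesis and Theorem \ref{diffusive}, the last term is at most $1/4$ if $M$ is a large enough constant. This proves \eqref{mixed}.

It follows that $\|f\mu^{km}\|_{1,2}\le C2^{-k}s^{-d/2}$. Hence the integral of $|f\mu^{km}|$ over the set $\{w\sigma(\bar g):\|w\|\le k^{2c}s\}$ is at most $Ck^{cd}2^{-k}$. If $|g|\le k\rho$, then the component of $z(g)$ in $\Wp$ has norm $O(k^cs)$, by 2) of Lemma \ref{geometry}. So the integral over the complement is at most $C_qk^{-q}$, by Theorem \ref{diffusive} and \eqref{phi}. It remains to take $k=\lfloor n/m\rfloor$. \qed

\subsection{Proof of Theorem \ref{main}}

We first explain how to return from $G'$ to $G$. Let $K$ be the restriction to $Z$ of a function $\phi\otimes f$ on $W$ with spectrum in $\{|\theta|\le1/s_*\}$. Here $f$ is a function on $W'$ with $\|f\|_{L^1}\le C$, and $\phi$ is our tensor product on the complementary factors, with all radii at least $s$. Then for all $m\le n$ and $R\ge1$,
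\begin{equation}\label{return}
\|K\mu^n\|\le C\Big(\|f\mu^m\|_{L^1(G')}+e^{2C_0R}/s+\PP(|X_m|>R)\Big).
\end{equation}
Indeed, $\|K\mu^n\|\le\|K\mu^m\|$. On the fiber $\bar h$, the measure $K\mu^m$ is the restriction to $Z$ of
$$
\sum_{g:\ \bar g=\bar h}\mu^m(g)\,(\phi\otimes f)(\cdot-z(g)).
$$
By \eqref{sampling} we may replace its $\ell^1$ norm by the norm in $L^1(W)$. For $|g|\le R$, omitting the translation in the factor $\phi$ costs at most $Ce^{2C_0R}/s$, by \eqref{phi}. This proves \eqref{return}.

Fix $s_0$ large enough for Propositions \ref{propA} and \ref{propP}, and with $\log s_0\ge\rho_0$. For $\rho\ge s_0$ put
$$
K_\rho=K(e^{(C_0+1)\rho},e^{(C_0+1)\rho},\rho^c).
$$
We claim that
\begin{equation}\label{smooth}
\|(1-K_\rho)\mu^n\|\lessapprox\rho/\sqrt n.
\end{equation}
Fix a small $\epsilon>0$ and put $L=(\sqrt n/\rho)^\epsilon$. We may assume that $L$ is large. Put $s_1=e^{L^4\rho}$. Let $s_2$ be the first term of the sequence $s_0^{(3/2)^j}$ that exceeds $e^{L^2\rho}$, and let $s_3$ be the first term of the sequence $2^js_0$ that exceeds $2\rho^c$. Consider
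$$
K'=K(s_1,s_0,s_0),\qquad K''=K(s_1,s_2,s_0),\qquad K'''=K(s_1,s_2,s_3).
$$
By Proposition \ref{propA}, we have $\|(1-K')\mu^n\|\lessapprox L^4\rho/\sqrt n$.

For $K'-K''$ we use \eqref{return} with $W'=\We\times\Wp$, $m=L^5\rho^2$ and $R=L^3\rho$. The corresponding function $f$ is a telescoping sum of functions from Proposition \ref{propB}. Their parameters form a geometric progression bounded by $L^2\rho$. Therefore $\|(K'-K'')\mu^n\|\le C_qL^{-q}$.

For $K''-K'''$ we use \eqref{return} with $W'=\Wp$, $m=L\rho^2$ and $R=L\rho$. Now $f$ is a telescoping sum of functions from Proposition \ref{propP}, whose parameters form a geometric progression bounded by $C\rho$. Therefore $\|(K''-K''')\mu^n\|\le C_qL^{-q}$. If $\We$ or $\Wp$ is zero, the corresponding difference vanishes.

All radii of $K'''$ are at least twice those of $K_\rho$. Using \eqref{monotone}, and taking $\epsilon$ small and then $q$ large, we obtain \eqref{smooth}.

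Now let $e\ne z\in Z$, and put $r_j=2^j\max(|z|,s_0)$. By \eqref{phi}, \eqref{sampling} and 2) of Lemma \ref{geometry},
$$
\|(1-z)K_{r_j}\|\le C\big(e^{-r_j}+(|z|/r_j)^c\big)\le C2^{-j}.
$$
Since $K_{r_j}K_{r_{j+1}}=K_{r_{j+1}}$, we have
$$
1-z=(1-z)(1-K_{r_0})+\sum_{j\ge0}(1-z)K_{r_j}(1-K_{r_{j+1}}).
$$
Multiply on the right by $\mu^n$ and apply \eqref{smooth}. For every $0<\alpha<1$ this gives
$$
\|(1-z)\mu^n\|\le C\sum_{j\ge0}2^{-j}\Big(\frac{2^j|z|}{\sqrt n}\Big)^\alpha\le C\Big(\frac{|z|}{\sqrt n}\Big)^\alpha.
$$
This is \eqref{goal}, and the proof of the theorem is complete. \qed

\section{The radius of almost invariance and regularity estimates}\label{conseq}

{\bf Proof of Corollary \ref{radius}.} 1) Theorem \ref{main} gives individual almost invariance on every scale $o(\sqrt n)$. For the converse, recall that an infinite finitely generated solvable group has a normal subgroup of finite index with a surjection $\chi$ onto $\Z$. Choose $h$ with $\chi(h)=1$, and let $F$ be as in Lemma \ref{corrector}. Then $F(X_n)$ has variance $O(n)$, and $F(h^jX_n)=j+F(X_n)$. By Chebyshev's inequality,
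$$
\|h^j\mu^n-\mu^n\|\ge2-Cn/j^2 .
$$
So individual almost invariance fails on every scale for which $r(n)/\sqrt n$ is unbounded. The left side is at most $j\|h\mu^n-\mu^n\|$. Taking $j$ to be a large multiple of $\sqrt n$, we get $\|h\mu^n-\mu^n\|\ge1/(C\sqrt n)$. This excludes exponents larger than $1$.

2) By Theorems \ref{main} and \ref{diffusive},
$$
\|\mu^{n+m}-\mu^n\|\le\E\|X_m\mu^n-\mu^n\|\le C(m/n)^{\alpha/2}.
$$
For the second estimate, put $k=\lfloor n/2\rfloor$. By the symmetry of $\mu$,
$$
\mu^n-\mu^{n+1}=\frac12\sum_g\mu(g)\,\mu^k(1-g)\,(1-g^{-1})\mu^{n-k}.
$$
Apply Theorem \ref{main} to both factors in each term.

3) We may assume that $g\neq e$ and that $\xi=R/|g|$ is large. Fix a small $\epsilon>0$ and put $n=\lfloor R^2\xi^{-2\epsilon}\rfloor$. By Theorem \ref{diffusive}, the walks started at $e$ and at $g$ stay in $B(R)$ up to time $n$, except with probability at most $C_q\xi^{-q}$. By optional stopping, $f(e)$ and $f(g)$ differ from $\E f(X_n)$ and $\E f(gX_n)$ by at most $C_q\xi^{-q}$. Hence, for every $0<\alpha'<1$,
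$$
|f(g)-f(e)|\le\|g\mu^n-\mu^n\|+C_q\xi^{-q}\le C\xi^{-(1-\epsilon)\alpha'}.
$$
It remains to choose $\epsilon$ and $\alpha'$ with $(1-\epsilon)\alpha'\ge\alpha$. \qed

\end{document}
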